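# Stability of generalized polymorphisms, with near-optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chase and Filmus classified the functions of an $n\times m$ Boolean matrix that can be computed both from one bit per row and from one bit per column. We prove a robust version of their theorem. If the two computations disagree with probability $\varepsilon$, then both are within $O(\sqrt{\min(n,m)\,\varepsilon})$ of a function in the classification. We determine the optimal bound in terms of $m$ and $\varepsilon$ up to a factor $O(\log(1/\varepsilon))$. We also show that an approximate polymorphism of any $m$-ary Boolean function can be made exact by changing each column function on an $O(\varepsilon^{1/m})$ fraction of its inputs, which is optimal. This gives the optimal bound $O(\sqrt\varepsilon)$ for AND testing.

## 1. Introduction

Let $g_1,\dots,g_n\colon\{0,1\}^m\to\{0,1\}$ and $f_1,\dots,f_m\colon\{0,1\}^n\to\{0,1\}$. Let $f_0\colon\{0,1\}^n\to\Sigma$ and $g_0\colon\{0,1\}^m\to\Sigma$, where $\Sigma$ is any finite set. For $z\in\{0,1\}^{n\times m}$ put
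$$F(z)=f_0\big(g_1(\mathrm{row}_1z),\dots,g_n(\mathrm{row}_nz)\big),\qquad G(z)=g_0\big(f_1(\mathrm{col}_1z),\dots,f_m(\mathrm{col}_mz)\big).$$
The system is *exact*, or a *generalized polymorphism*, if $F=G$.

Throughout, the entries of $z$ are independent, and each equals $1$ with some probability in $[p,1-p]$, where $0<p\le1/2$. The *error* of the system is $\Pr[F\ne G]$.

A *cell* is a position in the matrix, and a *line* is a row or a column. A *piece* of a set $Z$ of cells is either a single cell of $Z$, or a subset of $Z$ on one line each of whose cells is the only cell of $Z$ on its other line.

**Definition.** A function of $z$ is *normal* if it equals $h(h_1,\dots,h_k)$ for some $h$, where:

- some set $Z$ of cells is partitioned into blocks $Z_1,\dots,Z_k$, and no line meets two blocks;
- each block is partitioned into pieces of $Z$;
- $h_\ell$ is the XOR or the AND of Boolean functions, one on each piece of $Z_\ell$.

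Every normal function is the common value of an exact system. Indeed, if a piece is not contained in a row, each row meeting it outputs its single cell of $Z$. Every other row outputs the XOR or AND of the functions on the pieces it contains. Columns are treated in the same way.

### Previous results

The main theorem of Chase and Filmus [CF], which extends [DH] and [CFMMS], is the converse for $\Sigma=\{0,1\}$: *the common value of every exact system is normal.* Under their non-degeneracy assumptions, each row or column function is a restriction of the common value up to negation, so this describes the whole system.

Earlier results on positive error concern the case $g_0=g_1=\dots=g_n=g$.

- For $g=\mathrm{XOR}$, error $\varepsilon$ implies distance $O(\varepsilon)$ from an exact solution [BLR].
- For $g=\mathrm{AND}$ on two bits, Nehama [N] obtained distance $O((n\varepsilon)^{1/3})$. Filmus, Lifshitz, Minzer and Mossel [FLMM] removed the dependence on $n$. Their bounds are not polynomial, and they suggested that polynomial bounds might hold.
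- Chase, Filmus, Minzer, Mossel and Saurabh [CFMMS] proved, for each fixed $g$, that the distance tends to $0$ with $\varepsilon$, uniformly in $n$.
- Alekseev and Filmus [AF] extended this to every fixed Boolean predicate and every full-support distribution on it, with tower-type bounds.

To my knowledge, no stability theorem uniform in $n$ had been proved for the general equation. No polynomial bound independent of $n$ was known even for AND.

### New results

**Theorem A.** If the error is at most $\varepsilon$, then there is a normal function $F'$ with
$$\Pr[F\ne F']\le C_p\min\{\sqrt{m\varepsilon},\ mp^{-m}\varepsilon\}.$$
The constant $C_p$ depends only on $p$. By symmetry, $m$ may be replaced by $\min(n,m)$.

The case $\varepsilon=0$, $\Sigma=\{0,1\}$ is the Chase–Filmus theorem, which our proof does not use.

**Theorem B.** Let $z$ be uniform, $m\ge2$, $0<\varepsilon\le1/4$ and $L=\log_2(1/\varepsilon)$. There is a Boolean system with $m$ columns and error at most $\varepsilon$ such that every normal $F'$ satisfies
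$$\Pr[F\ne F']\ge c\min\{1,\ \sqrt{m\varepsilon/L},\ 2^m\varepsilon\},$$
where $c>0$ is an absolute constant.

So for uniform $z$, Theorem A together with the trivial bound $1$ is tight up to a factor $O(L)$. No bound $\mathrm{poly}(m)\,\varepsilon^\gamma$ holds with $\gamma>1/2$, and the classification is not stable uniformly in both $n$ and $m$.

The next theorem keeps all the $g_i$ fixed and corrects each $f_j$ individually, as in [CFMMS, AF].

**Theorem C.** If the error is at most $\varepsilon$, then there are $f'_0,\dots,f'_m$ that form an exact system with the original $g_0,\dots,g_n$ and satisfy
$$\Pr[f_j\ne f'_j]\le C_p\,\varepsilon^{1/m}\qquad(1\le j\le m).$$
Under the distribution of $(g_1,\dots,g_n)$, we also have $\Pr[f_0\ne f_0']\le\varepsilon+C_p\,m\,\varepsilon^{1/m}$. The bound $\varepsilon^{1/m}$ is optimal for every $m\ge2$.

Suppose in addition that $f_1=\dots=f_m$, the columns are identically distributed, and none of $g_1,\dots,g_n$ is a variable or its negation. Then we can take $f'_1=\dots=f'_m$.

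**Corollary D.** Let $m\ge2$ and $f\colon\{0,1\}^n\to\{0,1\}$. Suppose that $f(x^1\wedge\dots\wedge x^m)=f(x^1)\wedge\dots\wedge f(x^m)$ with probability at least $1-\varepsilon$ over independent uniform $x^j$. Then $f$ is $O(\varepsilon^{1/m})$-close to a constant or to an AND of variables. This is optimal up to an absolute constant.

Unlike [AF], we do not treat general predicates or correlated entries within a row.

**Method.** We use the lines crossing a given line to test its function, and show that this function is close to a constant plus a product. This is the "shifted" form that appears in [CF]. The tests are commuting projections, so the estimate does not depend on how many there are. A spectral gap inequality then glues the lines into blocks.

## 2. The structure of a single line

The symbols $\lesssim,\gtrsim,\asymp$ and $O(\cdot)$ hide constants depending only on $p$. Embed $\Sigma$ in a Euclidean space with distinct points at distance $1$. Norms are $L^2$ norms, so $\|F-G\|^2\le\varepsilon$.

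An operator *acts on* a set $S$ of cells if it is an operator on real functions of $z_S$, tensored with the identity. Operators acting on disjoint sets commute. Let $E_S$ average over $z_S$, and put
$$\operatorname{Inf}_S(H)=\|(I-E_S)H\|^2.$$
This is monotone and subadditive in $S$. Its square root is a seminorm bounded by $\|H\|$. If $H^w$ denotes $H$ with $z_S$ fixed to a random value $w$, then $\mathbb E_w\|H-H^w\|^2=2\operatorname{Inf}_S(H)$. For a cell $e$, put $\partial_eH=H|_{z_e=1}-H|_{z_e=0}$, so that $\|\partial_eH\|^2\asymp\operatorname{Inf}_e(H)$. The *literals* of $z_e$ are $z_e$ and $1-z_e$.

For a line $v$, let $g_v$ be its Boolean function; thus $g_v=f_j$ when $v$ is column $j$. Put $F_v=F$ for rows and $F_v=G$ for columns. We can write
$$F_v=A_v+g_vB_v,\qquad \pi_v:=\|B_v\|^2\le1,$$
where $A_v,B_v$ do not depend on $z_v$. Here $\pi_v$ is the probability that flipping the output of $v$ changes $F_v$. For $S\subseteq v$ we have $\operatorname{Inf}_S(F_v)=\pi_v\operatorname{Inf}_S(g_v)$.

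### 2.1 Types and defects

A cell $e$ may be given one of three *types*. The type determines an operator $L_e$ and a function $\psi_e$:

| type | $L_eH$ | $\psi_e$ |
|---|---|---|
| $0$ | $H$ with $z_e=0$ | $z_e$ |
| $1$ | $H$ with $z_e=1$ | $1-z_e$ |
| $\oplus$ | the mean of these two | $(-1)^{z_e}$ |

Let $M_e$, acting on $e$, be the orthogonal projection onto the orthogonal complement of $\psi_e$. Since $L_e\psi_e=0$ and $L_e1=1$, we have $M_eH=(M_e1)L_eH$. If $\Pr[z_e=1]=q$, then $\|M_e1\|^2$ equals $1-q$, $q$ and $4q(1-q)$ for the three types. Hence $\|M_e1\|^2\ge p$ and $\|M_eH\|\asymp\|L_eH\|$.

For distinct cells $e,e'$, a real function $g$ and constants $c,c'$, it follows that
$$p|c-c'|\le\|M_eM_{e'}(c-c')\|\le\|M_e(g-c)\|+\|M_{e'}(g-c')\|.\tag{1}$$

For a set $U$ of typed cells, put $\Pi_U=\prod_{e\in U}(I-M_e)$ and define the *defect*
$$d(g;U)=\min_{c\in\mathbb R}\|(I-\Pi_U)(g-c)\|^2.$$
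This is the squared distance from $g$ to the space of functions $c+\phi\prod_{e\in U}\psi_e$, where $\phi$ does not depend on $z_U$. Note that $d(g;\{e\})\asymp\operatorname{Var}(L_eg)$.

**Lemma 1.**

(a) $\operatorname{Var}(g)\lesssim\operatorname{Inf}_e(g)+d(g;\{e\})$.

(b) $d(g;U\cup U')\lesssim d(g;U)+d(g;U')$ for disjoint $U,U'$.

(c) Let $g$ be Boolean and nonconstant, and suppose that $d(g;U)/\operatorname{Var}(g)$ is below a sufficiently small constant. Then either all cells of $U$ have type $\oplus$, or none does. Moreover, there is a Boolean function
$$g'\in\operatorname{span}\Big(1,\ \Phi\prod_{e\in U}\psi_e\Big)\quad\text{with}\quad\|g-g'\|^2\lesssim d(g;U).$$
Here $\Phi$ depends only on the variables of $g$ outside $U$. It is $\pm1$-valued in the first case and $0/1$-valued in the second.

*Proof.* Part (a) follows from $|g-L_eg|\le|\partial_eg|$. For (b), assume both sets are nonempty. Compare their optimal constants using (1), and use $I-\Pi_{U\cup U'}\le(I-\Pi_U)+(I-\Pi_{U'})$.

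For (c), assume $U\neq\emptyset$, put $d=d(g;U)$, and let $c$ be optimal. For each $e\in U$ we have $\|L_eg-c\|^2\lesssim d$. The function $L_eg$ takes values in $\{0,\frac12,1\}$, and it can equal $\frac12$ only for type $\oplus$. Moving $c$ by $O(\sqrt d)$, we may therefore assume that $c\in\{0,\frac12,1\}$, with $c=\frac12$ only if all types are $\oplus$. We still have $\|(I-\Pi_U)(g-c)\|^2\lesssim d$.

If $c=\frac12$, write $\Pi_U(g-c)=\phi\prod\psi_e$. Take $\Phi=\operatorname{sign}\phi$, with $\operatorname{sign}0=1$, and $g'=\frac12+\frac12\Phi\prod\psi_e$. This is a Boolean function nearest to $c+\Pi_U(g-c)$, so $\|g-g'\|^2\lesssim d$.

If $c\in\{0,1\}$, then $g-c$ has constant sign. A cell of type $\oplus$ would give $|g-c|\le2|L_eg-c|$ and hence $\operatorname{Var}(g)\lesssim d$, which is excluded. So $\Pi_U$ is multiplication by the indicator $\prod\psi_e$, and we take $g'=c+\Pi_U(g-c)$. ∎

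### 2.2 Sections and tests

The *section* of a Boolean function $g$ at $e$ is the pair $(g|_{z_e=0},g|_{z_e=1})$, viewed as a function of the other variables. If two functions differ with probability $\gamma$, their sections differ with probability at most $\gamma/p$.

Let $e$ lie on the line $u$. The *main section* of $g_u$ at $e$ is the likelier of $(0,1)$ and $(1,0)$. Let $a=a(u,e)$ be its probability. The *second section* is the likeliest of the other three. Let $b=b(u,e)$ be its probability. Ties are broken arbitrarily.

There is exactly one type for which $L_eg_u$ has the same value on these two sections. Call it $t(u,e)$. The function $g_u$ differs from a literal of $z_e$ with probability at most $1-a$, and
$$a\le\|\partial_eg_u\|^2\le2a,\qquad \operatorname{Inf}_{u\setminus e}(g_u)\le1-a\le3b.\tag{2}$$

We define two *tests on $u$ at $e$*. Each is an orthogonal projection acting on $u$.

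- The *standard test with frozen set* $Y\subseteq u\setminus e$ is $T=M_eN$. Here $e$ has type $t(u,e)$, and $N=I-\mathbb E[\,\cdot\mid L_eg_u,z_Y]$ acts on $u\setminus e$. Unless stated otherwise, $Y=\emptyset$.
- The *null test* is $T=(I-E_e)N^*$. Here $N^*$ acts on $u\setminus e$ and projects onto the orthogonal complement of $\partial_eg_u$.

Both tests satisfy $TF_u=0$. This is because $N$ annihilates $L_eF_u=A_u+(L_eg_u)B_u$, and $N^*$ annihilates $\partial_eF_u=(\partial_eg_u)B_u$.

**Lemma 2.**

(a) $\|N\partial_eg_u\|^2\ge ab-\operatorname{Inf}_Y(g_u)/p$.

(b) If $e$ is given a type other than $t(u,e)$, then $d(g_u;\{e\})\gtrsim ab$.

(c) If $Y=\emptyset$, then $\|N^*B\|^2+\|NB\|^2\gtrsim(1-a)\|B\|^2$ for every function $B$.

*Proof.* (a) Let $a_w,b_w$ be the probabilities of the two sections given $z_Y=w$. The two sections lie in one level set of $L_eg_u$, and their values of $\partial_eg_u$ differ by at least $1$. So the fibre $z_Y=w$ contributes at least $\min_x\big(a_wx^2+b_w(1-x)^2\big)\ge a_wb_w$.

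If $\chi$ is the indicator of a section, then $\operatorname{Var}(\mathbb E[\chi\mid z_Y])\le\operatorname{Inf}_Y(\chi)\le\operatorname{Inf}_Y(g_u)/p$. By Cauchy–Schwarz, $\mathbb E[a_wb_w]\ge ab-\operatorname{Inf}_Y(g_u)/p$.

(b) The values of $L_eg_u$ on the two sections differ by at least $\frac12$, so $\operatorname{Var}(L_eg_u)\ge ab/4$.

(c) If $a=0$, then $N^*=I$. Otherwise, $B'=(I-N^*)B$ is $\partial_eg_u$ times a function not depending on $z_{u\setminus e}$. By (a) and (2), $\|NB'\|^2\ge\frac{1-a}6\|B'\|^2$. Now use $\|NB'\|\le\|NB\|+\|N^*B\|$ and $\|B\|\le\|B'\|+\|N^*B\|$. ∎

The next lemma is the source of the independence from $n$.

**Lemma 3.** Let $v$ be a line and $H=A+gB$, where $g$ is a real function of $z_v$ and $A,B$ do not depend on $z_v$. Let $U\subseteq v$. For each $e\in U$, take a test $T_e$ at $e$ on the line crossing $v$, and call its second factor $N_e$. Suppose that $\|N_eB\|^2\ge\beta>0$ for all $e\in U$. Put $T_U=I-\prod_{e\in U}(I-T_e)$.

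- If all the tests are null, then $\operatorname{Inf}_U(g)\le\|T_UH\|^2/\beta$.
- If all the tests are standard, then $d(g;U)\lesssim\|T_UH\|^2/\beta$, with the types given by the tests.

For $H=F_v$ we have $\|T_UH\|^2\le\varepsilon$.

*Proof.* The last claim holds because $T_U$ is an orthogonal projection that annihilates the other side of the equation.

Write $T_e=M_eN_e$, where $M_e$ means $I-E_e$ for null tests. All these factors act on disjoint sets. Order $U$ arbitrarily and put $\Delta_e=M_e\prod_{e'<e}(I-M_{e'})$. The projections $\Delta_eN_e$ are mutually orthogonal, and their ranges lie in the range of $T_U$.

Write $N_eA=-c_eN_eB+A_e^\perp$, with $c_e\in\mathbb R$ and $A_e^\perp\perp N_eB$. Then
$$\Delta_eN_eH=\big(\Delta_e(g-c_e)\big)N_eB+(\Delta_e1)A_e^\perp$$
is an orthogonal sum. Hence
$$\sum_{e\in U}\|\Delta_e(g-c_e)\|^2\le\gamma:=\|T_UH\|^2/\beta.$$
For null tests we have $\Delta_e1=0$ and $\sum_e\Delta_e=I-E_U$, which finishes the proof.

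For standard tests, note that $c_e$ does not depend on the order. Putting $e$ first gives $\|M_e(g-c_e)\|^2\le\gamma$ for every $e$. By (1), any two of the $c_e$ differ by at most $2\sqrt\gamma/p$. Let $c$ be one of them. Since $\sum_e\|\Delta_e1\|^2\le1$,
$$\|(I-\Pi_U)(g-c)\|^2=\sum_e\|\Delta_e(g-c)\|^2\le2\gamma+8\gamma/p^2.\qquad∎$$

### 2.3 Weak cells and thin lines

By Lemma 1(a), we can fix a constant $\kappa\in(0,\frac12]$ such that $\operatorname{Inf}_e(g)+d(g;\{e\})\ge2\kappa\operatorname{Var}(g)$ always holds. Call a cell $e\in v$ *weak in $v$* if $\operatorname{Inf}_e(g_v)\le\kappa\operatorname{Var}(g_v)$. A weak cell satisfies, for every type,
$$d(g_v;\{e\})\ge\kappa\operatorname{Var}(g_v).\tag{3}$$

Call $u$ *thin at $e$* if $1-a(u,e)\le\theta$. Using (2), we fix the constant $\theta\in(0,\frac12]$ so small that thinness implies
$$\operatorname{Inf}_{u\setminus e}(g_u)\le\kappa\operatorname{Inf}_e(g_u).\tag{4}$$
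For each line $u$, choose a cell $e$ minimizing $\operatorname{Inf}_{u\setminus e}(g_u)$ and call it the *head* of $u$. By (4), if $u$ is thin at $e$, then $e$ is its head and all its other cells are weak in $u$.

**Lemma 4.** Let $X$ be a set of weak cells of $v$ such that, for each $e\in X$, the line crossing $v$ at $e$ is not thin at $e$. Then $\operatorname{Inf}_X(F_v)\lesssim\varepsilon$.

*Proof.* Assume $\pi_v>0$. By Lemma 2(c), each $e\in X$ satisfies $\|N^*B_v\|^2\gtrsim\pi_v$ or $\|NB_v\|^2\gtrsim\pi_v$, for the tests on its crossing line. If the first alternative always holds, apply Lemma 3 with null tests. Otherwise, Lemma 3 gives $\pi_vd(g_v;\{e\})\lesssim\varepsilon$ for some $e\in X$. Then (3) gives $\operatorname{Inf}_X(F_v)\le\pi_v\operatorname{Var}(g_v)\lesssim\varepsilon$. ∎

## 3. Gluing lines

The next lemma is an operator form of the spectral gap of the East model. That gap is due to Aldous and Diaconis [AD], and the idea of comparing trees with paths is from [CMRT]. We give a full proof.

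**Lemma 5.** Let $S_v$ be disjoint sets of cells indexed by the vertices of a finite tree with root $r$. Let $R_v,Q_v$ be orthogonal projections such that:

- $R_v$ acts on $S_v$, and $Q_r$ acts on cells outside all the $S_v$;
- if $u$ is the parent of $v$, then $Q_v$ acts on $S_u$ and $R_uQ_vR_u\ge pR_u$.

Then every $H$ satisfies
$$\Big\|Q_r\Big(I-\prod_vR_v\Big)H\Big\|^2\lesssim\sum_v\|Q_v(I-R_v)H\|^2.$$

*Proof.* Let $\bar R_v$ be the product of the $R_u$ over the subtree rooted at $v$. It commutes with each $Q_u(I-R_u)$: both products vanish if $u$ is in the subtree, and otherwise the two operators act on disjoint sets. It also commutes with $Q_r$. So both sides split over the joint eigenspaces of the $\bar R_v$, and we may assume that $H$ lies in one of them.

If $\bar R_rH=H$, the left side is zero. Otherwise, take a deepest $v$ with $\bar R_vH=0$. Then $R_vH=0$. Number the path from $r$ to $v$ as $1,\dots,k$, and put $\rho_t=\|Q_t(I-R_t)H\|$. It suffices to show that $\|Q_1H\|^2\lesssim\sum_t\rho_t^2$.

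We first claim that, for $t\le j\le k$,
$$\|Q_t(I-R_j)H\|\le(1+p^{-1/2})^{j-t}(\rho_t+\dots+\rho_j).\tag{5}$$
This is clear for $j=t$. For the induction step, let $X=Q_t(I-R_{j+1})H$. Then
$$\|(I-R_j)X\|\le\|Q_t(I-R_j)H\|,\qquad \sqrt p\,\|R_jX\|\le\|Q_{j+1}R_jX\|\le\rho_{j+1}+\|(I-R_j)X\|.$$
Together these give (5) for $j+1$.

Put $W_t=\prod_{j=t+1}^k(I-Q_j)$ and $x_t=\|Q_tW_tH\|$. The projections $Q_tW_t$ are mutually orthogonal and sum to $I-W_0\ge Q_1$. Hence $\|Q_1H\|^2\le\sum_tx_t^2$.

Fix a constant $\ell$ with $(\ell+1)(1-p)^\ell\le\frac14$, and put $\sigma_t=\sum_{j=t}^{\min(k,t+\ell)}\rho_j$. If $t+\ell>k$, then $R_kH=0$ and (5) give $x_t\le\|Q_t(I-R_k)H\|\lesssim\sigma_t$.

Otherwise, let $X=Q_tW_{t+\ell}H$ and $R=R_t\cdots R_{t+\ell-1}$. By (5), $\|(I-R)X\|\lesssim\sigma_t$. Each operator $(I-Q_{j+1})R_j$ acts on $S_j$ and has norm at most $\sqrt{1-p}$. Therefore
$$x_t=\Big\|\prod_{j=t+1}^{t+\ell}(I-Q_j)X\Big\|\le(1-p)^{\ell/2}\|X\|+O(\sigma_t).$$
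Also $\|X\|^2\le x_t^2+\dots+x_{t+\ell}^2$, because $Q_tW_{t+\ell}\le W_{t+\ell}-W_{t-1}=\sum_{j=t}^{t+\ell}Q_jW_j$. Squaring and summing over $t$ gives $\sum x_t^2\le\frac12\sum x_t^2+O(\sum\rho_t^2)$. ∎

For a real function $\Psi$ of $z_S$, let $\mathcal V(S,\Psi)$ be the space of functions $A+\Psi B$ with $A,B$ not depending on $z_S$. The orthogonal projection onto this space acts on $S$.

**Lemma 6.** Let $\mathcal C$ be a set of lines, and let $U\ne\emptyset$ be a set of typed cells, each lying on some line of $\mathcal C$. Suppose that $\mathcal C$ is connected, where two lines are adjacent if they meet in a cell of $U$. For $v\in\mathcal C$, let $P_v\subseteq v\setminus U$ be pairwise disjoint sets, and let $\Phi_v\not\equiv0$ be a real function of $z_{P_v}$. Put
$$Z_v=P_v\cup(U\cap v),\quad\Psi_v=\Phi_v\prod_{e\in U\cap v}\psi_e,\quad Z=\bigcup_vZ_v,\quad\Psi=\prod_v\Phi_v\prod_{e\in U}\psi_e.$$
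Then every $H$ satisfies
$$\operatorname{dist}(H,\mathcal V(Z,\Psi))^2\lesssim D:=\sum_{v\in\mathcal C}\operatorname{dist}(H,\mathcal V(Z_v,\Psi_v))^2.$$

*Proof.* Choose $e_0\in U$ and a spanning forest of $\mathcal C$ whose roots are the one or two lines of $\mathcal C$ through $e_0$. For a root $v$, put $e_v=e_0$. For any other $v$, let $e_v$ be the cell it shares with its parent.

Partition $Z\setminus e_0$ into sets $S_v$ with $P_v\subseteq S_v\subseteq Z_v$, assigning each $e_v\ne e_0$ to the parent of $v$. Apply Lemma 5 to each tree, with each of the following two choices.

1. $Q_v=M_{e_v}$ and $R_v=E_{S_v}$.
2. $Q_v=I-E_{e_v}$, and $R_v$ acts on $S_v$ as the projection onto the span of $\Phi_v\prod_{e\in U\cap S_v}\psi_e$.

In both cases, $R_uQ_vR_u=\|M_{e_v}1\|^2R_u\ge pR_u$ when $u$ is the parent of $v$. Indeed, the scalar is the squared sine of the angle between $1$ and $\psi_{e_v}$. In both cases, $Q_v(I-R_v)$ annihilates $\mathcal V(Z_v,\Psi_v)$, since one of its two commuting factors kills $A$ and the other kills $\Psi_vB$.

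Let $R$ be the product of all the $R_v$ in the second choice. We obtain
$$\|M_{e_0}(I-E_{Z\setminus e_0})H\|^2\lesssim D,\qquad\|(I-E_{e_0})(I-R)H\|^2\lesssim D.$$
Write $H=A_0+\psi_{e_0}B_0$, where $A_0=L_{e_0}H$ and $B_0=\partial_{e_0}H/\partial_{e_0}\psi_{e_0}$. The two bounds show that $H$ is within $O(\sqrt D)$ of $E_{Z\setminus e_0}A_0+\psi_{e_0}RB_0$, which lies in $\mathcal V(Z,\Psi)$. ∎

## 4. Proof of Theorem A

For given $n,m,\Sigma$ there are finitely many normal functions, so we may assume $\varepsilon>0$. Fix a threshold $\tau\ge K\varepsilon$, where $K=K(p)$ is sufficiently large. Implied constants do not depend on $K$.

We use the following classification.

- A line $v$ is *big* if $\operatorname{Inf}_{v\setminus e}(F_v)\ge\tau$ for every $e\in v$. Otherwise it is *small*.
- A cell $e$ is *core* if both its lines are big and $\operatorname{Inf}_e(F)\ge\tau$. In that case $\operatorname{Inf}_e(G)\asymp\operatorname{Inf}_e(F)$.
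- A cell is *dead* if it is a non-head cell of a small line, or a non-core cell on two big lines. Otherwise it is *live*.
- A line $v$ is *active* if its set $U_v$ of core cells is nonempty.

### 4.1 Dead cells

**Lemma 7.** The set $X$ of dead cells satisfies $\operatorname{Inf}_X(F)\lesssim m\tau$.

*Proof.* It suffices to show that $\operatorname{Inf}_{X\cap v}(G)\lesssim\tau$ for each column $v$. Each dead cell has influence below $\tau$ on $F$ or on $G$, hence at most $4\tau$ on $G$. If $v$ is small, its non-head cells have joint influence below $\tau$, and we are done.

Let $v$ be big, and let $e\in X\cap v$ lie in row $u$. Either $e$ is not the head of $u$, or $\operatorname{Inf}_e(F)<\tau\le\operatorname{Inf}_{u\setminus e}(F)$. In both cases, $u$ is not thin at $e$. If all cells of $X\cap v$ are weak in $v$, apply Lemma 4. Otherwise, a non-weak dead cell shows that $\operatorname{Inf}_v(G)=\pi_v\operatorname{Var}(g_v)\le4\tau/\kappa$. ∎

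### 4.2 Active lines

When measuring defects of $g_v$, give each core cell $e=u\cap v$ the type $t(u,e)$. Put $d_v=d(g_v;U_v)$.

Fix such a cell, write $a=a(u,e)$ and $b=b(u,e)$, and let $N$ come from the standard test on $u$ at $e$. By (2),
$$\pi_uab\gtrsim\pi_u\min(a,1-a)\gtrsim\min\big(\operatorname{Inf}_e(F_u),\operatorname{Inf}_{u\setminus e}(F_u)\big)\gtrsim\tau.\tag{6}$$
By Lemma 2(a), and since $K$ is large,
$$\|\partial_eg_v\|\,\|NB_v\|=\|N\partial_eF_v\|\ge\|N\partial_eF_u\|-O(\sqrt\varepsilon)\ge\tfrac12\sqrt{\pi_uab}.$$
With (6), this gives $\|NB_v\|^2\gtrsim\tau/\operatorname{Inf}_e(g_v)$. It also gives $\|NB_v\|^2\gtrsim b\pi_v$, because $\pi_ua\asymp\operatorname{Inf}_e(F_u)\asymp\pi_v\|\partial_eg_v\|^2$. So for every nonempty $U\subseteq U_v$, Lemma 3 yields
$$d(g_v;U)\lesssim\frac\varepsilon\tau\,\max_{e\in U}\operatorname{Inf}_e(g_v),\tag{7}$$
$$\pi_v\,d(g_v;U)\lesssim\varepsilon\Big/\min_{e=u\cap v\,\in U}b(u,e).\tag{8}$$

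By (3) and (7), no core cell is weak in either of its lines. Consequently:
$$\text{if an active line is thin at }e,\text{ then }e\text{ is its unique core cell.}\tag{9}$$

By (7), Lemma 1(c) applies to each active line $v$. It gives a Boolean function
$$g_v'\in\operatorname{span}(1,\Psi_v),\qquad\Psi_v=\Phi_v\prod_{e\in U_v}\psi_e,\qquad\|g_v-g_v'\|^2\lesssim d_v.\tag{10}$$

We can arrange that each core cell $e=u\cap v$ has the same type in $\Psi_u$ and in $\Psi_v$. Suppose that $t(u,e)\ne t(v,e)$. Lemma 2(b) and (7) give
$$a(v,e)\,b(v,e)\lesssim d(g_v;\{e\})\lesssim a(v,e)/K.$$
Thus $v$ is thin at $e$, so $U_v=\{e\}$, and $1-a(v,e)\lesssim d_v$. The same holds for $u$. We may therefore take $g_u'$ and $g_v'$ in (10) to be literals of $z_e$, with type $\oplus$ and $\Phi_u=\Phi_v=1$.

### 4.3 Summing the defects

Summing (7) over $O(m)$ lines would cost $m\varepsilon/\tau$. The next lemma removes the factor $m$ from this term.

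**Lemma 8.** Every set $\mathcal L$ of active lines satisfies $\sum_{v\in\mathcal L}\pi_vd_v\lesssim|\mathcal L|\,\varepsilon+\varepsilon/\tau$.

*Proof.* We treat the rows of $\mathcal L$; the argument for columns is symmetric. For a row $v\in\mathcal L$, let $J_v$ be the set of $e\in U_v$ whose column is thin at $e$. By (8), $\pi_vd(g_v;U_v\setminus J_v)\lesssim\varepsilon$. By Lemma 1(b), it remains to bound $\sum_v\pi_vd(g_v;J_v)$.

*The frozen cells.* Let $Y$ be the set of non-core cells that lie both in an active row and in an active column that is thin at some cell. By (9), neither line through a cell $e\in Y$ is thin at $e$, and $e$ is weak in its column. Lemma 4 gives
$$\operatorname{Inf}_{Y\cap u}(G)\lesssim\varepsilon\quad\text{for every column }u.\tag{11}$$
In particular, $\operatorname{Inf}_e(F)\lesssim\varepsilon$ for $e\in Y$, whereas the row $v$ of $e$ has $\pi_v\operatorname{Var}(g_v)\ge\tau$. So $e$ is weak in its row as well, and Lemma 4 gives
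$$\operatorname{Inf}_{Y\cap v}(F)\lesssim\varepsilon\quad\text{for every row }v.\tag{12}$$

*Splitting the error.* For $e\in\bigcup_vJ_v$ in column $u$, let $T_e=M_eN_e$ be the standard test on $u$ at $e$ with frozen set $Y\cap u$. By (9), these tests act on distinct columns, so they commute. They all annihilate $G$. Order the rows of $\mathcal L$ and put
$$H_v=\prod_{v'<v}(I-T_{J_{v'}})F,\qquad\varepsilon_v=\|T_{J_v}H_v\|^2.$$
Then $\|H_v-F\|^2\le\varepsilon$. By orthogonality, $\sum_v\varepsilon_v=\|T_{\bigcup_v J_v}F\|^2\le\varepsilon$.

Each column used in forming $H_v$ meets row $v$ in a cell of $Y$. The test on that column holds this cell fixed. Hence $H_v$ depends on row $v$ only through $g_v$ and $z_{Y\cap v}$.

*One row.* Fix $z_{Y\cap v}$ to a random value $w$. This operation commutes with $T_{J_v}$. By (12) and Markov's inequality, some $w$ satisfies
$$\|T_{J_v}H_v^w\|^2\le4\varepsilon_v,\qquad\|H_v^w-G\|^2\lesssim\varepsilon,\qquad\pi_v\|g_v^w-g_v\|^2\lesssim\varepsilon.$$
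By the previous paragraph, $H_v^w=A+g_v^wB$ with $A,B$ not depending on $z_v$.

For $e\in J_v$, Lemma 2(a), (6) and (11) give $\|N_e\partial_eG\|^2\gtrsim\tau$. Therefore
$$\|N_eB\|\ge\|N_e\partial_eH_v^w\|\ge\|N_e\partial_eG\|-O(\sqrt\varepsilon)\gtrsim\sqrt\tau.$$
Lemma 3 gives $d(g_v^w;J_v)\lesssim\varepsilon_v/\tau$. Since $\pi_v\le1$, we get $\pi_vd(g_v;J_v)\lesssim\varepsilon+\varepsilon_v/\tau$. Now sum over $v$. ∎

### 4.4 Constructing the normal function

Join two active lines if they meet in a core cell, and consider the connected components of this graph. For a big line $v$, let $P_v$ be its set of live non-core cells. The other line through such a cell is small, so it has no further live cell. Thus each nonempty $P_v$ is a piece of the set of live cells.

Partition the live cells into blocks of three kinds:

1. for each component, its core cells together with the sets $P_v$ of its lines;
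2. each nonempty $P_v$ with $v$ big and inactive;
3. each single live cell on two small lines.

No line meets two blocks.

Let $\mathcal L$ consist of all active columns, all active rows with $P_v\ne\emptyset$, and enough further rows to make $\mathcal L$ connected within each component. At most $m$ rows have $P_v\ne\emptyset$, since each such row contains the head of a small column. At most $m$ further rows are needed to connect the columns. So $|\mathcal L|\le3m$. Put
$$\Lambda=m\tau+\sum_{v\in\mathcal L}\pi_v\|g_v-g_v'\|^2.$$

Fix the dead cells to a random value $w$. By Lemma 7 and averaging, some $w$ satisfies
$$\|F-F^w\|^2+m\|F^w-G^w\|^2+\sum_{v\in\mathcal L}\|F^w-(A_v+g_v'B_v)^w\|^2\lesssim\Lambda.\tag{13}$$
We now define a Boolean function $h_\ell$ on each block $Z_\ell$.

*Kind 1.* For $v\in\mathcal L$, the function $(A_v+g_v'B_v)^w$ lies in $\mathcal V(P_v\cup U_v,\Psi_v^w)$. If $\Phi_v^w\equiv0$, replace it by $1$, which only enlarges this space. Apply Lemma 6 to the lines of $\mathcal L$ in the component, with $U$ its set of core cells.

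By Lemma 1(c) and connectivity, either all core cells of the component have type $\oplus$, or none does. So the factors of the resulting $\Psi$ are all $\pm1$-valued or all $0/1$-valued. Thus $\Psi=1-2h_\ell$ for an XOR $h_\ell$ of Boolean functions on pieces, or $\Psi=h_\ell$ for an AND of such functions. Lemma 6 bounds $\operatorname{dist}(F^w,\mathcal V(Z_\ell,h_\ell))^2$ by a constant times this component's terms in the sum in (13).

*Kind 2.* Take $h_\ell=g_v^w$. The squared distance from $F^w$ to $\mathcal V(Z_\ell,h_\ell)$ is $0$ if $v$ is a row, and at most $\|F^w-G^w\|^2$ if $v$ is a column.

*Kind 3.* Take $h_\ell=z_e$. The distance is $0$.

By (13), these squared distances sum to $O(\Lambda)$. The projections onto the spaces $\mathcal V(Z_\ell,h_\ell)$ act on disjoint sets, so they commute. Applying all of them to $F^w$ gives a function $\tilde F$ of $h_1,\dots,h_k$ with $\|F-\tilde F\|^2\lesssim\Lambda$. Round each value of $\tilde F$ to a nearest point of $\Sigma$. The result $F'$ is normal, and
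$$\Pr[F\ne F']\le4\|F-\tilde F\|^2\lesssim\Lambda.$$

**The first bound.** By (10) and Lemma 8, $\Lambda\lesssim m\tau+\varepsilon/\tau$. If $m\varepsilon\le K^{-2}$, take $\tau=\sqrt{\varepsilon/m}\ge K\varepsilon$, which gives $\Lambda\lesssim\sqrt{m\varepsilon}$. Otherwise the bound is trivial.

**The second bound.** Take $\tau=Kp^{-m}\varepsilon$. For an active row $v$, (7) and (10) give $\|g_v-g_v'\|^2\lesssim p^m/K$. Every value of the row has probability at least $p^m$, so $g_v=g_v'$. For an active column $v$, each $b(u,e)$ in (8) is positive by (6), and hence at least $p^m$. So $\pi_vd_v\lesssim p^{-m}\varepsilon$. Altogether, $\Lambda\lesssim Kmp^{-m}\varepsilon$. ∎

## 5. Proof of Theorem B

Take integers $k\ge1$ and $s\ge r\ge1$ with $k2^{-r}\le\frac12$. A *gadget* consists of a central bit $\zeta$, a vector $x$ of $r$ further bits in its row, and a vector $y$ of $s$ further bits in its column. Put $\alpha=\bigwedge_i x_i$ and $\beta=\bigwedge_i y_i$.

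Place $k$ gadgets so that no line meets two of them. This uses $k(r+1)$ columns. Define
$$F=\bigoplus_{\ell=1}^k\big((\zeta_\ell\vee\alpha_\ell)\wedge\neg\beta_\ell\big),\qquad G=\bigoplus_{\ell=1}^k\big((\zeta_\ell\wedge\neg\beta_\ell)\vee\alpha_\ell\big).$$
The function $F$ is computed from one bit per row: central rows output $\zeta\vee\alpha$, and the rows through $y$ output their bit. Likewise, $G$ is computed from one bit per column. The two sides can differ only if some gadget has $\alpha=\beta=1$. So the error is at most $k2^{-r-s}$.

**Claim.** The common value $F'$ of any exact system satisfies $\Pr[F\ne F']\ge k2^{-s}/16$.

*Proof.* Fix all cells outside one gadget, and fix $x,y$ that are not all-ones. We first show that $F'$ cannot agree with $F$ on all six points
$$(\zeta,x,y),\quad(\zeta,\mathbf1,y),\quad(\zeta,x,\mathbf1)\qquad(\zeta\in\{0,1\}).$$
Suppose it does. After relabelling outputs, assume that the other gadgets contribute $0$. Let $g$ and $f$ be the Boolean functions of the exact system on the central row and column.

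Both $g(0,\mathbf1)$ and $g(1,x)$ differ from $g(0,x)$, so they are equal. Hence $F'(0,\mathbf1,\mathbf1)=F'(1,x,\mathbf1)=0$. Both $f(0,\mathbf1)$ and $f(0,y)$ differ from $f(1,y)$, so they are equal. Hence $F'(0,\mathbf1,\mathbf1)=F'(0,\mathbf1,y)=1$, a contradiction.

Let $\mathcal E_0$ be the event that all $\alpha_\ell,\beta_\ell$ vanish. Let $\mathcal E_\ell$ be the event that only $\alpha_\ell$ equals $1$, and $\mathcal E'_\ell$ the event that only $\beta_\ell$ equals $1$. Then $\Pr[\mathcal E_0]\ge\frac14$, and each of the other events has probability at least $2^{-s}/4$.

Let $q_0,q_\ell,q_\ell'$ be the probabilities of $F\ne F'$ conditioned on these disjoint events. Averaging the six-point statement gives $q_0+q_\ell+q'_\ell\ge\frac12$ for each $\ell$. So either $q_0\ge\frac14$, or $q_\ell+q_\ell'\ge\frac14$ for all $\ell$. Both cases give the claim. ∎

If $m\le2L$, take $k=1$, $r=\min(m-1,\lfloor L/2\rfloor)$ and $s=\lceil L\rceil-r$. The error is at most $\varepsilon$, and $2^{-s}\ge\frac14\min(2^m\varepsilon,\sqrt\varepsilon)$. This suffices, since $\sqrt{m\varepsilon/L}\le\sqrt{2\varepsilon}$.

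If $m>2L$, take
$$k=\Big\lfloor\min\Big(\frac m{2L},\frac1{4\varepsilon}\Big)\Big\rfloor,\qquad r=s=\Big\lceil\tfrac12\log_2(k/\varepsilon)\Big\rceil.$$
Then $r\le L$, so $k(r+1)\le m$. The error is at most $\varepsilon$, and $\frac12\sqrt{k\varepsilon}\le k2^{-r}\le\sqrt{k\varepsilon}\le\frac12$. The claim gives distance at least $\sqrt{k\varepsilon}/32\gtrsim\min(1,\sqrt{m\varepsilon/L})$. ∎

## 6. Proofs of Theorem C and Corollary D

Assume $\varepsilon>0$, and put $\delta=K\varepsilon^{1/m}$ with $K=K(p)$ large. We may assume $\delta\le p^2/2$, since otherwise constant functions $f'_j$ suffice.

Call $f_j'$ *faithful at $e$* if every section that $f_j'$ attains at $e$ is attained by $f_j$ with probability at least $\delta/4$.

**Simple columns.** Call column $j$ *simple* if $f_j$ differs from a constant or a literal with probability at most $\delta$. Let $f_j'$ be that constant or literal. Each section it attains has probability at least $p$, so $f_j$ attains it with probability at least $p-\delta/p\ge\delta$. Thus $f'_j$ is faithful at every cell.

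Substitute the constant functions $f'_j$ into $g_0$. Call a non-simple column *relevant* if the resulting function depends on it. Call the other non-simple columns *irrelevant*, and put $f_j'=f_j$ for them.

**Relevant columns.** Let $v$ be a relevant column, with index $j$. Each substituted column takes its substituted value with probability at least $\delta$. Every other column takes both values with probability at least $\delta$. Hence $\pi_v\ge\delta^{m-1}$.

Call a cell $e=u\cap v$ *exempt* if $g_u$ is a literal of $z_e$. Every other cell of $v$ has $1-a(u,e)\ge p^m$. By Lemma 2(c), the non-exempt cells split into a set $X$ on which $\|N^*B_v\|^2\gtrsim p^m\pi_v$ and a set $U$ on which $\|NB_v\|^2\gtrsim p^m\pi_v$. Lemma 3 gives
$$\operatorname{Inf}_X(f_j)+d(f_j;U)\lesssim\frac{\varepsilon}{p^m\delta^{m-1}}=\frac{\delta}{(pK)^m}\lesssim\frac\delta K.$$

Fix $z_X$ to a value $w$ with $\|f_j-f_j^w\|^2\le2\operatorname{Inf}_X(f_j)$. Then $d(f_j^w;U)\lesssim\delta/K$ and $\operatorname{Var}(f_j^w)\gtrsim\delta$. Let $f'_j$ be the function obtained by applying Lemma 1(c) to $f_j^w$. For large $K$, we have $\Pr[f_j\ne f_j']\le p\delta/4$.

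At each $e\in X\cup U$, the function $f_j'$ attains at most two sections. If one of them had probability below $\delta/2$, then $f_j'$ would be $\delta/2$-close to a function of $z_e$ alone, and the column would be simple. So each has probability at least $\delta/2$. It follows that $f_j'$ is faithful at every non-exempt cell.

**Exactness.** Let $G'=g_0(f'_1,\dots,f'_m)$. Suppose that $G'$ differs on two matrices that agree outside row $i$, and whose $i$th rows $y,y'$ satisfy $g_i(y)=g_i(y')$. Choose new values for all the other rows at random.

For each column $j$ that is faithful at $(i,j)$, with probability at least $\delta/4$ the section of $f_j$ equals the section that $f_j'$ had in the two matrices.

Apart from irrelevant columns, this leaves at most one column $j$, namely a relevant one with $(i,j)$ exempt. In that case $y_j=y_j'$, so $f'_j$ has the same value $c$ on both matrices. Choose a bit $\sigma$ with $\Pr[f_j=c\mid z_{ij}=\sigma]\ge\delta$, and reset $y_j=y'_j=\sigma$. This preserves $g_i(y)=g_i(y')$.

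The columns are independent. So with probability at least $(\delta/4)^m$ over the other rows, $G$ distinguishes $y$ from $y'$. The function $F$ never does. The error is therefore at least $p^m(\delta/4)^m=(pK/4)^m\varepsilon>\varepsilon$, a contradiction.

Changing one row at a time, we conclude that $G'=f_0'(g_1,\dots,g_n)$ for some $f_0'$. Finally, $\Pr[F\ne G']\le\varepsilon+m\delta$.

**Equal functions.** Under the additional hypotheses, no cell is exempt. If the columns are simple, round them all in the same way. If they are all irrelevant, they are unchanged. Otherwise, use the function built for one relevant column in every column. It is faithful at every cell, so the exactness argument still applies.

**Optimality.** Let $z$ be uniform and $m\ge2$. Let all of $g_0,\dots,g_n$ be AND, let $f_0=0$, and let each other $f_j$ be the indicator of the zero vector. The error is $\varepsilon=2^{-nm}$. The function $G$ is the indicator of the zero matrix, which is not a function of the row ANDs. So some $f_j$ with $j\ge1$ must change, and any change has probability at least $2^{-n}=\varepsilon^{1/m}$. ∎

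**Proof of Corollary D.** Theorem C gives a function $f'$ that is $O(\varepsilon^{1/m})$-close to $f$ and satisfies $f_0'(\bigwedge_jx^j)=\bigwedge_jf'(x^j)$. Identifying arguments gives $f_0'=f'$ and $f'(x\wedge y)=f'(x)\wedge f'(y)$. So the set where $f'=1$ is upward closed and closed under $\wedge$. Hence $f'$ is a constant or an AND of variables.

For optimality, fix $r\ge1$, and let $f(x)=1$ exactly when $x_1=\dots=x_r=0$ and $\sum_ix_i\ge n/3$. As $n\to\infty$, the vector $\bigwedge_jx^j$ has weight below $n/3$ with probability $1-o(1)$. So the error tends to $2^{-rm}$. On the other hand, the event $x_1=\dots=x_r=0$ occupies at most half the support of any AND, including the empty AND. So $f$ is at distance at least $2^{-r}-o(1)$ from every AND and from $0$. ∎

## References

[AD] D. Aldous and P. Diaconis, *The asymmetric one-dimensional constrained Ising model: rigorous results*, J. Stat. Phys. 107 (2002).

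[AF] Y. Alekseev and Y. Filmus, *Approximate polymorphisms of predicates*, arXiv:2506.12155.

[BLR] M. Blum, M. Luby and R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993).

[CF] G. Chase and Y. Filmus, *Generalized polymorphisms*, arXiv:2305.10073.

[CFMMS] G. Chase, Y. Filmus, D. Minzer, E. Mossel and N. Saurabh, *Approximate polymorphisms*, STOC 2022; arXiv:2106.00093.

[CMRT] N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, *Kinetically constrained models*, in New Trends in Mathematical Physics, Springer, 2009.

[DH] E. Dokow and R. Holzman, *Aggregation of binary evaluations for truth-functional agendas*, Soc. Choice Welf. 32 (2009).

[FLMM] Y. Filmus, N. Lifshitz, D. Minzer and E. Mossel, *AND testing and robust judgement aggregation*, STOC 2020; arXiv:1911.00159.

[N] I. Nehama, *Approximately classic judgement aggregation*, Ann. Math. Artif. Intell. 68 (2013).
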